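\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\scrB}{{\mathscr B}}
\newcommand{\scrC}{{\mathscr C}}
\newcommand{\scrD}{{\mathscr D}}
\newcommand{\scrL}{{\mathscr L}}
\newcommand{\scrM}{{\mathscr M}}
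\newcommand{\scrT}{{\mathscr T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\uu}{{\underline u}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[SVEs in convex domains: necessary and sufficient conditions]{Stochastic Volterra Equations in closed convex domains. Necessary and sufficient conditions on the kernel and on the coefficients.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a Stochastic Volterra Equation with a scalar convolution kernel and continuous coefficients has a solution in a given closed convex set. The kernel is only assumed to be locally square integrable. For an interior starting point and a noise that is nondegenerate in the interior, a solution exists if, and only if the kernel has, up to its sign, a resolvent of the first kind of a specific form and an explicit boundary inequality holds. Sufficiency requires neither of these two assumptions. For completely positive kernels, which may be singular and need not be monotone, we show that a convex set is invariant for the Volterra equation exactly when it is invariant for the associated diffusions, and that this class of kernels cannot be enlarged. As applications, we prove that singular kernels only allow noise along the faces of the domain, and that they admit no nontrivial Volterra Wishart process.
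\end{abstract}

\maketitle

\section{Introduction}

Variances, covariance matrices and proportions take their values in closed convex sets. When such a quantity is modelled by a Stochastic Volterra Equation (SVE)
\begin{equation}\label{SVE}
X_t=x_0+\int_0^tG(t-s)b(X_s)ds+\int_0^tG(t-s)\sigma(X_s)dW_s,\quad 0\le t<T,
\end{equation}
with a real kernel $G$, one needs to know that there is a solution in the relevant set $\scrC\subset\R^d$. For Stochastic Differential Equations (SDEs), the positive maximum principle gives a necessary and sufficient condition, see Ethier and Kurtz~\cite{EK} and Abi Jaber et al.~\cite{AJBI}. The purpose of this article is to obtain such a condition for~\eqref{SVE}.

The available invariance theorems give sufficient conditions. Abi Jaber, Larsson and Pulido~\cite{AJLP} treat the orthant, for nonincreasing kernels having a nonnegative nonincreasing resolvent of the first kind, and Abi Jaber et al.~\cite{Poly} treat the unit ball. Alfonsi~\cite[Theorem 3.5]{Alf} shows, for Lipschitz coefficients, that the invariance of any closed convex set passes from the SDE with coefficients $G(0)b$ and $G(0)\sigma$ to the SVE, provided that $G$ is continuous, nonincreasing and preserves nonnegativity. He also covers singular completely monotone kernels, when the SDE with coefficients $\lambda b$ and $\lambda\sigma$ leaves $\scrC$ invariant for all large $\lambda$. The most general result that we know is due to Abi Jaber, Alfonsi and Szulda~\cite[Theorem 2.14]{AAS}. It allows continuous coefficients, and kernels, possibly not of convolution type, that are limits of nonincreasing nonnegativity preserving kernels under a uniform H\"older condition. These works leave three questions open. The first is to identify the right class of kernels, see~\cite[Remark 3.6]{Alf}. The second is whether the condition on the coefficients is necessary. For instance, it is expected in~\cite[Remark 2.9]{Poly} that tangential noise and a singular kernel force the process out of the ball. The third is whether Volterra Wishart processes with singular kernels exist. A negative answer is anticipated in~\cite[Remark 3.7]{Alf} and~\cite{AAS}, and G\"unther and Overbeck~\cite{GO} stress that the restriction to bounded kernels comes from conditions that are only known to be sufficient.

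Our main result, Theorem~\ref{thm_main}, assumes no sign, monotonicity or regularity for $G\in L^2_{loc}$, and concerns one starting point and one horizon. Let $G\ne0$, let $x_0$ be in the interior of $\scrC\ne\R^d$, and let $\sigma\sigma^\top$ be invertible in this interior. Then \eqref{SVE} has a solution in $\scrC$ if, and only if the following two properties hold, up to the symmetry $(G,b)\mapsto(-G,-b)$. First, $G$ has a resolvent of the first kind
$$\lambda^{-1}\delta_0(dt)+(\rho(t)+V(t))dt,$$
with $\lambda\in(0,\infty]$, $\rho$ nonincreasing, $V$ nondecreasing and $V(0+)=0$. Second, with the minimal such $V$, for every $t\in(0,T)$ and $y\in\scrC$ the SDE with coefficients
$$\lambda\big[b(x)+\rho(t)(x_0-x)+V(t)(x_0-y)\big]\quad\text{and}\quad\lambda\sigma(x)$$
leaves $\scrC$ invariant. When $\lambda=\infty$, this is required for all finite values of the parameter. In particular, the very existence of the resolvent follows from that of one constrained solution. The two properties are sufficient for any $x_0\in\scrC$ and any, possibly degenerate, $\sigma$.

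We then answer the three questions. By Theorem~\ref{thm_transfer}, the kernels that transfer invariance from SDEs to SVEs are the completely positive kernels of Cl\'ement and Nohel~\cite{CN}, and for them the invariance for the SDEs is also necessary, without any nondegeneracy. This contains~\cite[Theorem 3.5]{Alf} and the convolution case of~\cite[Theorem 2.14]{AAS}, and turns them into equivalences. For singular kernels, the noise has to be tangent to the smallest face of $\scrC$ containing the current point, so it vanishes on the boundary of a ball (Corollary~\ref{cor_faces}). Last, Corollary~\ref{cor_Wishart} rules out Volterra Wishart processes with singular kernels, even on a short interval and from a positive definite matrix. Matrix valued kernels and kernels that are not of convolution type are not considered here.

For sufficiency, we use the splitting scheme of~\cite{Alf}, in the weak form of~\cite{AAS}, together with a representation of shifted kernels that comes from~\cite{AJLP}. The new ingredients are a reduction to completely positive kernels and an $L^2$ approximation of these kernels by continuous ones. For necessity, we steer the solution along a prescribed path by a change of probability. Cancelling the noise with a delay is the classical device of Millet and Sanz-Sol\'e~\cite{MS}. Kalinin~\cite{Kal} uses it to get a support theorem for SVEs with regular kernels, from which Ca\~nadas and Friesen~\cite{CF} deduce a characterization of the comparison principle in that setting. Let us also mention the necessary conditions for nonnegativity obtained by Guyon et al.~\cite{GJJ} in a path-dependent volatility model with multi-exponential kernels. In our setting, $X$ need not be a semimartingale or have continuous paths, and the control is not available near the boundary. We deal with this by a conditional centering of the control.

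Section~\ref{Sec_kernels} introduces the two classes of kernels and proves the approximation result. Section~\ref{Sec_SVE} states and proves the main theorems. Section~\ref{Sec_appli} applies them to singular kernels, to dimension one and to Wishart processes. Two routine lemmas are proved in Appendix~\ref{App}.

\section{Admissible and completely positive convolution kernels}\label{Sec_kernels}

\subsection{Definition and first properties}

Throughout, $T\in(0,\infty]$ and a kernel is an element $G$ of $L^2_{loc}([0,T),\R)$. The convolution of functions or measures on $[0,T)$ is denoted by $*$. A \emph{resolvent} (of the first kind) of $G$ is a signed measure $R$ on $[0,T)$, of locally finite variation, such that $R*G=1$ a.e. There is at most one, since two resolvents satisfy $R*1=R*G*\tilde R=1*\tilde R$.

\begin{definition}\label{def_adm}
The kernel $G$ is admissible on $[0,T)$ if it has a resolvent of the form
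\begin{equation}\label{resolvent}
R(dt)=\beta\delta_0(dt)+(\rho(t)+V(t))dt,
\end{equation}
where $\beta\ge0$, $\rho:(0,T)\to\R$ is nonincreasing, and $V:(0,T)\to\R_+$ is nondecreasing with $V(0+)=0$. We take $\rho$ and $V$ right-continuous with $d\rho$ and $dV$ mutually singular, which determines them, and we set $\lambda=1/\beta\in(0,\infty]$. The kernel is completely positive if, in addition, $V=0$ and $\rho\ge0$.
\end{definition}

For nonzero kernels, the second notion is that of~\cite[Theorem 2.2]{CN}. A right-continuous nonincreasing kernel $G:\R_+\to\R_+$ with $G(0)>0$ is completely positive exactly when it preserves nonnegativity in the sense of~\cite{Alf}, by~\cite[Theorem 2.17]{Alf}.

\begin{example}\label{ex_kernels}
Nonzero completely monotone kernels are completely positive~\cite[Theorem 5.5.4]{GLS}. For $G_H(t)=t^{H-1/2}/\Gamma(H+1/2)$ with $H\in(0,1/2)$, we have $\beta=0$ and $\rho(t)=t^{-H-1/2}/\Gamma(1/2-H)$. A completely positive kernel that is not monotone is given in~\cite[Example 2.20]{Alf}. The kernels $2e^{-t}-e^{-2t}$ and $\cos t$ are admissible with $\beta=1$, $\rho=0$ and, respectively, $V(t)=\frac23(1-e^{-3t})$ and $V(t)=t$.
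\end{example}

For a function or a measure $f$, we write $\hat f(z)$ for the Laplace transform of its restriction to a small interval $[0,\delta]$. Up to errors that are exponentially small as $z\to+\infty$, this does not depend on $\delta$ and turns convolutions into products. The following condition expresses that $G$ is positive near the origin in a weak sense:
\begin{equation}\label{sign}
\liminf_{z\to+\infty}z\hat G(z)>0.
\end{equation}

\begin{lemma}\label{lem_origin}
Let $G$ have a resolvent $R$, and let $\beta=R(\{0\})$.
\begin{enumerate}
\item If $\beta\ne0$, the essential limit $G(0+)$ exists and equals $1/\beta$. If $\beta=0$, then $\frac1t\int_0^t|G|\to\infty$ and $\int_0^t|G|=o(\int_0^tG^2)$ as $t\to0$.
\item Condition~\eqref{sign} implies $\beta\ge0$. An admissible kernel satisfies~\eqref{sign}, and it is continuous on $[0,T)$ when $\beta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
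(1) Let $R_1=R-\beta\delta_0$. If $\beta\ne0$ and $|R_1|([0,t])<|\beta|$, we have a.e. on $[0,t]$
\begin{equation}\label{Neumann}
G=\frac1\beta\sum_{n\ge0}(-R_1/\beta)^{*n}*1,
\end{equation}
and $|R_1|([0,t])\to0$ as $t\to0$. If $\beta=0$, the claims follow from $t\le|R|([0,t])\int_0^t|G|$ and $(\int_0^t|G|)^2\le t\int_0^tG^2$.

(2) We have $\hat R(z)\,z\hat G(z)\to1$ and $\hat R(z)\to\beta$. Hence \eqref{sign} holds exactly when $\hat R(z)>0$ for large $z$, and it implies $\beta\ge0$. Let $G$ be admissible. If $\beta=0$, then $\rho(0+)=+\infty$, since otherwise $R*G$ would tend to $0$ at the origin. Thus $\hat R(z)>0$ for large $z$ in all cases. If $\beta>0$, then $\int_0^Se^{-zt}|R_1|(dt)<\beta$ for given $S<T$ and large $z$. The series~\eqref{Neumann} then converges uniformly on $[0,S]$, and its terms are continuous because $R_1$ has a density.
\end{proof}

Thus, for an admissible kernel, $\lambda=G(0+)$ whenever this limit exists. We also see that $G_H$ has no resolvent when $H>1/2$.

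\subsection{Completely positive kernels are limits of continuous ones}

Let $\beta\ge0$, let $\rho:(0,\infty)\to\R_+$ be nonincreasing, right-continuous and integrable near $0$, and let $R=\beta\delta_0+\rho\,dt$. With $\Pi=-d\rho$, we have for $\re z>0$
\begin{equation}\label{phi}
\phi(z):=z\int_{\R_+}e^{-zt}R(dt)=\beta z+\rho(\infty)+\int_{(0,\infty)}(1-e^{-zs})\Pi(ds).
\end{equation}
The second part of the next lemma is the identity behind the proof of~\cite[Theorem 3.6]{AJLP}, see also~\cite{AJEE}. We give the argument because it does not use the monotonicity of $G$ assumed there.

\begin{lemma}\label{lem_CP}
Let $R$ be as above, $S\in(0,\infty)$ and $G\in L^2(0,S)$ with $R*G=1$ a.e. on $(0,S)$.
\begin{enumerate}
\item $G$ has a unique extension to $\R_+$ with resolvent $R$. It is nonnegative and $e^{-t}G(t)$ belongs to $L^1(\R_+)\cap L^2(\R_+)$.
\item If $\beta>0$, there is for every $u>0$ a sub-probability measure $\mu_u$ on $\R_+$ such that
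\begin{equation}\label{shift}
G(t+u)=\int_{[0,t]}G(t-s)\mu_u(ds),\quad t\ge0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\phi$ is a nonzero Bernstein function, $1/\phi$ is the Laplace transform of a nonnegative measure $U$, see~\cite[Chapters 3 and 5]{SSV}. Then $U*R$ is the Lebesgue measure, so $1*G=U*R*G=U*1$ and $G\ge0$ on $(0,S)$. Let $G^S=G\ind_{(0,S)}$. For $t>S$, the function $R*G^S(t)=\int_0^SG(s)\rho(t-s)ds$ is nonnegative and nonincreasing. It is at most $1$, since $\int_0^{S'}G(s)\rho(t-s)ds\le R*G(S')=1$ for a.e. $S'<S$. Therefore $R*G^S=1-1*\mu$ a.e., where $\mu$ is a sub-probability measure on $[S,\infty)$. The function $\sum_{n\ge0}G^S*\mu^{*n}$ extends $G$ and has resolvent $R$. The integrability follows from Young's inequality and $\int e^{-t}\mu(dt)<1$. Uniqueness is proved as for the resolvent.

(2) The function $F(t)=1-\int_0^uG(s)\rho(t+u-s)ds$ is nondecreasing, right-continuous and at most $1$. It is equal to $R*G(u+\cdot)$, so it is nonnegative. Thus $F=1*\mu_u$ for a sub-probability measure $\mu_u$. Convolving with $G$ gives $1*G(u+\cdot)=1*G*\mu_u$, that is \eqref{shift} for a.e. $t$. Both sides of~\eqref{shift} are right-continuous, since $G$ is continuous.
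\end{proof}

\begin{prop}\label{prop_approx}
Every completely positive kernel $G\in L^2_{loc}(\R_+)$ is the limit in $L^2_{loc}(\R_+)$ of completely positive kernels that are continuous on $\R_+$.
\end{prop}

An approximation of this kind is asked for in~\cite[Remark 3.6]{Alf}. We do not claim that the approximating kernels are nonincreasing, as is required there, but this will not be needed.

\begin{proof}
We may assume that $\beta=0$. The idea is to replace half of the measure $\Pi$ on $(0,h]$ by a linear term in~\eqref{phi}, for well chosen values of $h$. Let
$$I(h)=\int_0^h\rho(t)dt,\qquad m(h)=\int_{(0,h]}s\,\Pi(ds)=I(h)-h\rho(h).$$
Integrating $\rho*G=1$ gives $h\le I(h)\int_0^hG$, and therefore
\begin{equation}\label{Ih}
\frac h{I(h)^2}\le\int_0^hG^2\underset{h\to0}\longrightarrow0.
\end{equation}
Hence $I(h)/\sqrt h$ is not nondecreasing on any interval $(0,h_0)$. Its derivative is a.e. equal to $h^{-3/2}(h\rho(h)-I(h)/2)$. There is thus a sequence of values $h\le1$, tending to $0$, such that
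\begin{equation}\label{goodh}
h\rho(h)\le I(h)/2\le m(h).
\end{equation}
For these values, we set
$$\phi_h(z)=\phi(z)+\frac12\int_{(0,h]}(zs-1+e^{-zs})\Pi(ds).$$
This function has the form~\eqref{phi}, with $\beta_h=m(h)/2>0$ and $\Pi_h=\Pi-\frac12\ind_{(0,h]}\Pi$. By~\eqref{Neumann}, the corresponding measure is the resolvent of a continuous completely positive kernel $K_h$, whose Laplace transform is $1/\phi_h$. By Lemma~\ref{lem_CP} and Plancherel's theorem, it is enough to prove that $1/\phi_h\to1/\phi$ in $L^2$ on the half-line $z=1+i\xi$, $\xi\ge0$.

Suppose first that $\xi\le4/h$. For $s\le h$ we have $s\le1$ and $\xi s\le4<2\pi$, so that, for a universal constant $C$,
$$|zs-1+e^{-zs}|\le\frac{s^2+\xi^2s^2}2\le C\big(1-e^{-s}+e^{-s}(1-\cos\xi s)\big)=C\re(1-e^{-zs}).$$
This gives $|\phi_h-\phi|\le C\re\phi_h$, and then $1/|\phi_h|\le(1+C)/|\phi|$. Since $\phi_h\to\phi$ pointwise, dominated convergence yields $\int_0^{4/h}|1/\phi_h-1/\phi|^2d\xi\to0$.

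Suppose now that $\xi>4/h$. Using $e^{-s}\sin x\ge-x/3$ for $x\ge0$ and~\eqref{goodh}, we get
\begin{align*}
\im\phi_h(z)&=\frac12\int_{(0,h]}(\xi s+e^{-s}\sin\xi s)\Pi(ds)+\int_{(h,\infty)}e^{-s}\sin(\xi s)\Pi(ds)\\
&\ge\frac{\xi m(h)}3-\rho(h)\ge\frac{\xi m(h)}{12}.
\end{align*}
Thus $\int_{4/h}^\infty|\phi_h|^{-2}d\xi\le36h/m(h)^2\le144h/I(h)^2$, which tends to $0$ by~\eqref{Ih}. The integral $\int_{4/h}^\infty|\phi|^{-2}d\xi$ tends to $0$ as well.
\end{proof}

\section{Characterization of Stochastic Volterra Equations that stay in a convex domain}\label{Sec_SVE}

\subsection{Framework and main results}

Let $\scrC\subset\R^d$ be a nonempty closed convex set. The coefficients $b:\scrC\to\R^d$ and $\sigma:\scrC\to\R^{d\times m}$ are always assumed to be \emph{continuous with at most linear growth}, and we set $a=\sigma\sigma^\top$. Consider a filtered probability space with an $m$-dimensional Brownian motion $W$, and a progressively measurable $\scrC$-valued process $X$ with locally square integrable paths. We write
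$$dZ_t=b(X_t)dt+\sigma(X_t)dW_t,\qquad(G*dZ)_t=\int_0^tG(t-s)dZ_s.$$
For a continuous function $g:[0,T)\to\R^d$, we say that the equation
\begin{equation}\label{SVEg}
X_t=g(t)+(G*dZ)_t
\end{equation}
\emph{has a solution in $\scrC$} on $[0,T)$ if there are such a space and such a pair $(X,W)$ for which \eqref{SVEg} holds a.s., for every $t<T$. Equation~\eqref{SVE} is the case $g\equiv x_0$.

Two elementary estimates are used repeatedly. For a deterministic $k\in L^2(0,S)$,
\begin{equation}\label{L2}
\E\Big|\int_0^Sk(s)(b_sds+\sigma_sdW_s)\Big|^2\le2(1\vee S)\int_0^Sk(s)^2\,\E[|b_s|^2+|\sigma_s|^2]ds.
\end{equation}
If $k$ and $\cE$ are nonnegative and integrable on $[0,S]$, $c\ge0$, and $z\ge0$ is such that $\int_0^Se^{-zt}k(t)dt\le1/2$, iteration gives the Gronwall inequality
\begin{equation}\label{Gronwall}
\cE\le c+k*\cE\text{ on }[0,S]\ \Longrightarrow\ \cE(t)\le2ce^{zt}\text{ on }[0,S].
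\end{equation}
The next two lemmas are proved in Appendix~\ref{App}.

\begin{lemma}\label{lem_moments}
Let $S<T$. If $X_t=Y_t+(G*dZ)_t$ a.s. for each $t\le S$, then $\sup_{t\le S}\E|X_t|^2\le C(1+\sup_{t\le S}\E|Y_t|^2)$, where $C$ depends only on $S$, $G$, $b$ and $\sigma$. In particular, a solution of~\eqref{SVEg} is continuous from $[0,T)$ to $L^2(\Omega)$, and so are $b(X)$ and $\sigma(X)$.
\end{lemma}

\begin{lemma}\label{lem_limit}
Assume that for all $S<T$ and $\varepsilon>0$ there is a pair $(X,W)$ as above such that $\sup_{t<S}\E|X_t-g(t)-(G*dZ)_t|^2\le\varepsilon$. Then \eqref{SVEg} has a solution in $\scrC$ on $[0,T)$.
\end{lemma}

\begin{remark}
Our notion of solution reduces to the usual ones under the usual assumptions. A solution also solves the equation with the random Lipschitz coefficients $x\mapsto\frac{1+|x|}{1+|X_s|}(b,\sigma)(X_s)$, so Picard iteration shows that all its moments are locally bounded. Suppose that, for each $S<T$, $\int_0^hG^2+\int_0^S(G(t+h)-G(t))^2dt=O(h^\eta)$ for some $\eta>0$, as in~\cite{Alf,AAS}. Kolmogorov's criterion then gives each solution of~\eqref{SVE} a modification with continuous paths in $\scrC$. If $b$ and $\sigma$ are Lipschitz on $\R^d$, \eqref{SVE} has a unique strong solution $X$, and there is a solution in $\scrC$ exactly when $\P(X_t\in\scrC)=1$ for all $t<T$.
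\end{remark}

For $x\in\scrC$, let $\scrM(x)$ be the set of functions $f\in\mathcal C^2(\R^d)$ whose restriction to $\scrC$ has a local maximum at $x$. We define, for $0<\kappa<\infty$,
\begin{equation}\label{def_B}
\scrB_\kappa(x)=\Big\{p\in\R^d:\ \forall f\in\scrM(x),\ \nabla f(x)\cdot p+\frac\kappa2\Tr[a(x)\nabla^2f(x)]\le0\Big\},
\end{equation}
and $\scrB_\infty(x)=\bigcap_{0<\kappa<\infty}\scrB_\kappa(x)$. These sets are closed, possibly empty, and equal to $\R^d$ at interior points. Let $\scrT(x)$ be the tangent cone, that is the closure of $\R_+(\scrC-x)$. By convexity, $\nabla f(x)\cdot p\le0$ for $f\in\scrM(x)$ and $p\in\scrT(x)$. With the choice of affine functions $f$, this shows that
\begin{equation}\label{prop_B}
\scrB_\kappa(x)+\scrT(x)=\scrB_\kappa(x)\subset\scrT(x),
\end{equation}
and that $\scrB_\kappa(x)$ is nonincreasing in $\kappa$. We say that $\scrC$ is \emph{invariant} for the SDE
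\begin{equation}\label{SDE}
d\xi_t=\kappa b(\xi_t)dt+\kappa\sigma(\xi_t)dW_t
\end{equation}
if it has a continuous $\scrC$-valued weak solution from every point of $\scrC$. We recall the classical criterion. The condition in it is the positive maximum principle, which is necessary by It\^o's formula and sufficient by~\cite[Theorem 4.5.4 and Section 5.3]{EK}; see also~\cite{AJBI}.

\begin{theorem}\label{thm_SDE}
Let $0<\kappa<\infty$. The set $\scrC$ is invariant for~\eqref{SDE} if, and only if $b(x)\in\scrB_\kappa(x)$ for all $x\in\scrC$.
\end{theorem}

We can now state our results. Note that \eqref{SVE} is unchanged when $(G,b,W)$ is replaced by $(-G,-b,-W)$.

\begin{theorem}\label{thm_main}
Let $T\in(0,\infty]$, $G\in L^2_{loc}([0,T),\R)$ and $x_0\in\scrC$.
\begin{enumerate}
\item If $G$ is admissible on $[0,T)$ and, with the notation of Definition~\ref{def_adm},
\begin{equation}\label{cond}
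\forall t\in(0,T),\ \forall x,y\in\scrC,\quad b(x)+\rho(t)(x_0-x)+V(t)(x_0-y)\in\scrB_\lambda(x),
\end{equation}
then \eqref{SVE} has a solution in $\scrC$ on $[0,T)$.
\item Assume that $G\ne0$, that $\scrC\ne\R^d$, that $x_0$ is in the interior of $\scrC$ and that $a$ is invertible on this interior. If \eqref{SVE} has a solution in $\scrC$ on $[0,T)$ then, after possibly replacing $(G,b)$ by $(-G,-b)$, the kernel $G$ is admissible on $[0,T)$ and \eqref{cond} holds.
\end{enumerate}
\end{theorem}

By~\eqref{sign}, no change of sign occurs when $G\ge0$ near the origin. None of the assumptions of (2) can simply be dropped: there is a constant solution if $G=0$ or if $b$ and $\sigma$ vanish at $x_0$, and $G*dW$ is a solution in $\R^d$ for any kernel. To understand~\eqref{cond}, suppose that $\beta>0$ and that $r=\rho+V$ is bounded. Convolving \eqref{SVE} with $R$ gives
$$\beta\,dX_t=\Big[b(X_t)+r(t)(x_0-X_t)-\int_{(0,t]}(X_{t-s}-X_t)dr(s)\Big]dt+\sigma(X_t)dW_t.$$
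The vector in~\eqref{cond} is the value of the bracket when $X_t=x$ and when $X_{t-s}$ equals $x$ where $r$ decreases and $y$ where $r$ increases.

\begin{theorem}\label{thm_transfer}
Let $G$ be completely positive on $[0,T)$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $x_0\in\scrC$, \eqref{SVE} has a solution in $\scrC$ on $[0,T)$.
\item[(ii)] $b(x)\in\scrB_\lambda(x)$ for all $x\in\scrC$.
\item[(iii)] $\scrC$ is invariant for~\eqref{SDE} with $\kappa=\lambda$ if $\lambda<\infty$, and with every $\kappa>0$ if $\lambda=\infty$.
\end{enumerate}
Moreover, for an arbitrary kernel $G\ne0$, the solution of $X_t=1+\int_0^tG(t-s)X_sdW_s$ is nonnegative on $[0,T)$ if, and only if $G$ or $-G$ is completely positive on $[0,T)$.
\end{theorem}

The last statement shows that, up to the sign, no other nonzero kernel can transfer invariance from SDEs to SVEs. In particular, the nonzero convolution kernels covered by~\cite[Theorem 2.14]{AAS} are completely positive. The remainder of this section contains the proofs.

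\subsection{The sufficient condition: construction by splitting}

\begin{proof}[Proof of Theorem~\ref{thm_main} (1)]
We fix $S\in(0,T)$ and build approximate solutions on $[0,S)$, in order to apply Lemma~\ref{lem_limit}.

\emph{Step 1: reduction to a completely positive kernel.} Let
$$R_0=\beta\delta_0+(\rho(t)-\rho(S))\ind_{(0,S)}(t)dt,\qquad\nu=\rho(S)\delta_0+\ind_{(0,S]}\,dV,$$
so that $R=R_0+(1*\nu)dt$ on $[0,S)$. Let $G_0\in L^2(0,S)$ be the solution of the linear Volterra equation
\begin{equation}\label{G0}
G_0=G+(G*\nu)*G_0.
\end{equation}
Convolving with $R$, we get $R_0*G_0=1$ on $(0,S)$. By Lemma~\ref{lem_CP}, $G_0$ extends to a completely positive kernel on $\R_+$. If $\beta>0$, we set $K_n=G_0$ for all $n$. If $\beta=0$, we take continuous completely positive kernels $K_n\to G_0$ given by Proposition~\ref{prop_approx}. Let
$$\bar b(x)=b(x)+\rho(S)(x_0-x),\qquad\scrD=V(S)(x_0-\scrC).$$
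The set $\scrD$ is closed, convex and contains $0$. In both cases, \eqref{cond} gives $\bar b(x)+c\in\scrB_{K_n(0)}(x)$ for all $x\in\scrC$ and $c\in\scrD$.

\emph{Step 2: the scheme.} We fix $n$ and write $K=K_n$ and $\kappa=K(0)\in(0,\infty)$. By Theorem~\ref{thm_SDE}, for every $(x,c)\in\scrC\times\scrD$, the SDE with coefficients $\kappa(\bar b+c)$ and $\kappa\sigma$ has a $\scrC$-valued weak solution $(\xi,W)$ starting from $x$. The laws of these solutions are tight when $(x,c)$ remains bounded, and their set has a closed graph. We may thus select one of them as a Borel function of $(x,c)$, see~\cite[Section 12.1]{SV}, and this allows us to concatenate solutions.

Let $h=S/N$ and $t_k=kh$. We construct $\xi$ by induction on the intervals $[t_k,t_{k+1})$, with the notation
$$c(t)=\int_{(0,t]}(x_0-\xi_{t-s})dV(s),\qquad c_0=0,\qquad c_k=\frac1h\int_{t_{k-1}}^{t_k}c(s)ds,$$
$$d\bar Z_t=(\bar b(\xi_t)+c_k)dt+\sigma(\xi_t)dW_t\ \text{ on }[t_k,t_{k+1}),\qquad\hat X_t=x_0+\sum_{j\ge1:\,t_j\le t}K(t-t_j)(\bar Z_{t_j}-\bar Z_{t_{j-1}}).$$
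Suppose that $\xi$ is constructed on $[0,t_k)$ with values in $\scrC$, and that $\hat X_t\in\scrC$ for $t\le t_k$. This holds for $k=0$. Then $c_k\in\scrD$, and \eqref{shift} applied to $K$ gives, for $0<u<h$,
$$\hat X_{t_k+u}=x_0+\int_{[0,t_k]}(\hat X_{t_k-s}-x_0)\mu_u(ds).$$
This is a convex combination of points of $\scrC$. Thus $\hat X$ remains in $\scrC$ on $(t_k,t_{k+1})$, and the $\cF_{t_k}$-measurable variable $\hat X_{t_{k+1}-}$ belongs to $\scrC$. On $[t_k,t_{k+1})$, we let $\xi$ be the selected $\scrC$-valued solution of
$$\xi_t=\hat X_{t_{k+1}-}+\kappa(\bar Z_t-\bar Z_{t_k}).$$
Then $\hat X_{t_{k+1}}=\xi_{t_{k+1}-}\in\scrC$, which completes the induction.

\emph{Step 3: the error.} By construction, $\xi_t=x_0+\int_0^tK^N(t,s)d\bar Z_s$, where $K^N(t,s)=K(t_k-t_j)$ for $t\in[t_k,t_{k+1})$ and $s\in[t_j,t_{j+1})$. The function $\sup_{s\le t}\E|\xi_s|^2$ is finite by induction on $k$. Since $K$ is bounded on $[0,S]$, \eqref{L2} and~\eqref{Gronwall} bound it uniformly in $N$. Let $\omega_K$ be the modulus of continuity of $K$ on $[0,S]$. We have $|K^N(t,s)-K(t-s)|\le\omega_K(h)$ and, by the definition of $c_j$,
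$$\Big|\sum_j\int_{t_j\wedge t}^{t_{j+1}\wedge t}K^N(t,s)c_j\,ds-K*c(t)\Big|\le\omega_K(2h)\int_0^t|c(s)|ds+2\max_{[0,S]}K\int_{(t-2h)^+}^t|c(s)|ds.$$
We also have $\rho(S)(x_0-\xi_t)+c(t)=-\nu*(\xi-x_0)(t)$. Taking $N=N(n)$ large enough, we obtain a $\scrC$-valued process $\xi^n$ such that, with $dZ^n=b(\xi^n)dt+\sigma(\xi^n)dW^n$,
\begin{equation}\label{approx_n}
\xi^n-x_0+K_n*\nu*(\xi^n-x_0)=K_n*dZ^n+\varepsilon^n,\qquad\sup_{t<S}\E|\varepsilon^n_t|^2\underset{n\to\infty}\longrightarrow0.
\end{equation}
The functions $K_n^2+(K_n*\nu)^2$ converge in $L^1(0,S)$, so \eqref{L2} and~\eqref{Gronwall} bound $\E|\xi^n_t|^2$ uniformly in $n$ and $t$. By~\eqref{L2}, \eqref{approx_n} then remains true with $G_0$ in place of $K_n$. Last, we convolve this identity with $\delta_0-G*\nu$. By~\eqref{G0}, we have $(\delta_0-G*\nu)*G_0=G$, and hence $(\delta_0-G*\nu)*(\delta_0+G_0*\nu)=\delta_0$. The stochastic Fubini theorem gives
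$$\xi^n=x_0+G*dZ^n+\varepsilon^n-G*\nu*\varepsilon^n,$$
and Lemma~\ref{lem_limit} applies.
\end{proof}

\subsection{A necessary condition at the starting point}

\begin{lemma}\label{lem_boundary}
Assume that $G$ has a resolvent $R$ and satisfies~\eqref{sign}, and let $\lambda=1/R(\{0\})\in(0,\infty]$. Let $x\in\scrC$ and let $c$ be a continuous $\R^d$-valued function. If \eqref{SVEg} with $g=x+G*c$ has a solution in $\scrC$ on some interval, then $b(x)+c(0)\in\scrB_\lambda(x)$.
\end{lemma}

\begin{proof}
Let $f\in\scrM(x)$. After subtracting $f(x)$ and multiplying by a cutoff function, we may assume that $f$ has compact support and that $f\le0=f(x)$ on $\scrC$. The function $p(s)=\nabla f(x)\cdot(\E b(X_s)+c(s))$ is continuous, and
$$G*p(t)=\E[\nabla f(x)\cdot(X_t-x)]\le0.$$
Hence $\limsup_{z\to+\infty}z\hat G(z)\,z\hat p(z)\le0$. Since $z\hat p(z)\to p(0)$, \eqref{sign} gives $p(0)\le0$.

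Let $\epsilon_t=\int_0^tG^2>0$. As $t\to0$, the variable $(X_t-x)/\sqrt{\epsilon_t}$ differs by $o(1)$ in $L^2(\Omega)$ from $\sigma(x)(G*dW)_t/\sqrt{\epsilon_t}$, whose law is $\mathcal N(0,a(x))$. Indeed, $\int_0^t|G|\le\sqrt{t\epsilon_t}$ and $\sigma(X_s)\to\sigma(x)$ in $L^2(\Omega)$. The remainder in the second order Taylor formula for $f$ is $o(|y-x|^2)$ and is bounded by $C|y-x|^2$. By uniform integrability, we get
\begin{equation}\label{Taylor}
0\ge\E f(X_t)=G*p(t)+\frac{\epsilon_t}2\big(\Tr[a(x)\nabla^2f(x)]+o(1)\big).
\end{equation}
We now use Lemma~\ref{lem_origin}. If $\lambda<\infty$, then $G*p(t)/t\to\lambda p(0)$ and $\epsilon_t/t\to\lambda^2$, so $p(0)+\frac\lambda2\Tr[a(x)\nabla^2f(x)]\le0$. If $\lambda=\infty$, then $G*p(t)=o(\epsilon_t)$, so $\Tr[a(x)\nabla^2f(x)]\le0$. Together with $p(0)\le0$, this gives the inequality in~\eqref{def_B} for every $\kappa$.
\end{proof}

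\subsection{Steering a solution along a given path}

The next proposition allows us to apply Lemma~\ref{lem_boundary} at any point, at any time and after any history.

\begin{prop}\label{prop_steer}
Assume that $x_0$ is in the interior of $\scrC$, that $a$ is invertible on this interior, and that \eqref{SVE} has a solution in $\scrC$ on $[0,T)$. Let $\tau\in(0,T)$, let $v:[0,T)\to\R^d$ be continuous and let $\gamma=x_0+G*v$. If $\gamma([0,\tau])\subset\scrC$, then \eqref{SVEg} has a solution in $\scrC$ on $[0,T-\tau)$ for
\begin{equation}\label{g_steer}
g(t)=x_0+\int_0^\tau G(\tau+t-s)v(s)ds=\gamma(\tau+t)-\int_0^tG(t-s)v(\tau+s)ds.
\end{equation}
\end{prop}

\begin{proof}
Replacing $v$ by $(1-\varepsilon)v$ moves $\gamma([0,\tau])$ into the interior of $\scrC$, and changes $g$ by $O(\varepsilon)$ locally uniformly. By Lemma~\ref{lem_limit}, we may thus assume that the closed $3\delta$-neighbourhood of $\gamma([0,\tau])$ lies in the interior of $\scrC$, for some $\delta>0$. We fix $S\in(\tau,T)$, set $G=0$ outside $[0,S]$, and let $\omega(h)=\sup_{0\le u\le h}\|G-G(\cdot-u)\|^2_{L^2(\R)}$, which tends to $0$ with $h$. Let $X$ be the given solution and
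$$D_t=\int_0^\tau G(t-u)(dZ_u-v(u)du),\quad t\le S.$$
We have $X_t=\gamma(t)+D_t$ for $t\le\tau$, and $X_t=g(t-\tau)+D_t+\int_\tau^tG(t-s)dZ_s$ for $\tau\le t\le S$. By Lemma~\ref{lem_limit}, it is enough to find probabilities $\Q\sim\P$, with $\cF_\tau$-measurable densities, that make $\cE(t)=\E^\Q|D_t|^2$ uniformly small on $[0,S]$.

\emph{Step 1: the change of probability.} Let $\chi:\R^d\to[0,1]$ be Lipschitz, with $\chi(x)=1$ for $|x|\le2\delta$ and $\chi(x)=0$ for $|x|\ge3\delta$, and let $\chi_u=\chi(D_u)$ for $u\le\tau$. On $\{\chi_u\ne0\}$, the variables $b(X_u)$, $\sigma(X_u)$ and $a(X_u)^{-1}$ are bounded by a constant. We use two grids. Let $h=\tau/N$, $t_k=kh$ and $I_k=[t_k,t_{k+1})$. Let $\eta>0$ be such that $h/\eta\in\N$, and $\uu=\eta\lfloor u/\eta\rfloor$. We define $\Q$ by Girsanov's theorem, so that
$$dB_u=dW_u-\ind_{u<\tau}\,\chi_u\,\sigma(X_u)^\top a(X_u)^{-1}\big(v(u)-b(X_u)+\vartheta_u\big)du$$
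is a $\Q$-Brownian motion. Here $\vartheta=0$ on $I_0$ and, for $u\in I_{k+1}$ with $0\le k\le N-2$,
\begin{equation}\label{control}
\vartheta_u=\frac1h\big(\E_k[\chi_\uu\zeta_k]-\E_k[\chi_\uu]\,\zeta_k\big),\quad\zeta_k=\int_{I_k}\chi_s\sigma(X_s)dB_s,\quad\E_k=\E^\Q[\,\cdot\,|\cF_{t_k}].
\end{equation}
This is a definition by induction on the fine grid, because $\vartheta_u=\vartheta_\uu$ only involves $B$ up to time $\uu$ and the restriction of $\Q$ to $\cF_\uu$. On each fine interval, the Girsanov integrand is bounded by a finite $\cF_\uu$-measurable variable, so its stochastic exponential has conditional mean one.

From now on, expectations are taken under $\Q$. The constants $C$ depend neither on $h$ nor on $\eta$, and the constants $C_h$ do not depend on $\eta$. We have
\begin{equation}\label{mom_zeta}
\E_k\zeta_k=0,\qquad\E_k|\zeta_k|^4\le Ch^2,\qquad\E|\vartheta_u|^4\le Ch^{-2},
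\end{equation}
and on $[0,\tau)$
\begin{equation}\label{dynQ}
dZ_u-v(u)du=(1-\chi_u)(b(X_u)-v(u))du+\chi_u\vartheta_udu+\sigma(X_u)dB_u.
\end{equation}
Lemma~\ref{lem_moments}, with the additional drift included in $Y$, gives $\sup_{t\le S}\E|X_t|^2\le C_h$. By~\eqref{L2}, $\cE$ is bounded and $\E|D_u-D_\uu|^2\le C_h\omega(\eta)$. We choose $\eta=\eta(h)$ so small that
\begin{equation}\label{fine}
\sup_{u<\tau}\E|D_u-D_\uu|^2\le h^4.
\end{equation}
Below, $o(1)$ denotes quantities that tend to $0$ with $h$, uniformly in the time variables.

\emph{Step 2: decomposition of $D$.} Let $\bar\zeta_u=0$ on $I_0$, $\bar\zeta_u=\zeta_k/h$ on $I_{k+1}$, and $\pi_u=\chi_\uu\vartheta_u+\bar\zeta_u$. The right-hand side of~\eqref{dynQ} is the sum of the four terms
\begin{gather*}
(1-\chi_u)\big[(b(X_u)-v(u))du+\sigma(X_u)dB_u\big],\qquad\chi_u\sigma(X_u)dB_u-\bar\zeta_udu,\\
(\chi_u-\chi_\uu)\vartheta_udu,\qquad\pi_udu,
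\end{gather*}
and we write $D=D^1+D^2+D^3+D^4$ accordingly. Since $(1-\chi_u)(1+|X_u|)\le C|D_u|$, we have $\E|D^1_t|^2\le C\,G^2*\cE(t)$. Next,
\begin{align*}
D^2_t={}&\sum_{k=0}^{N-2}\int_{I_k}\Big(\frac1h\int_{I_{k+1}}[G(t-u)-G(t-s)]ds\Big)\chi_u\sigma(X_u)dB_u\\
&+\int_{I_{N-1}}G(t-u)\chi_u\sigma(X_u)dB_u,
\end{align*}
so that $\E|D^2_t|^2\le C\omega(2h)+C\int_{I_{N-1}}G(t-u)^2du=o(1)$. By~\eqref{fine}, $\E|\chi_u-\chi_\uu|^4\le Ch^4$, and \eqref{mom_zeta} then gives $\E|D^3_t|^2\le Ch$.

The choice~\eqref{control} ensures that $\E_k\pi_u=0$ for $u\in I_{k+1}$. The variables $\int_{I_{k+1}}G(t-u)\pi_udu$ are $\cF_{t_{k+2}}$-measurable, so those whose indices have the same parity are orthogonal. With the Cauchy--Schwarz inequality on each interval, we obtain $\E|D^4_t|^2\le2\int_0^\tau G(t-u)^2\,h\E|\pi_u|^2du$. Altogether,
\begin{equation}\label{E_ineq}
\cE(t)\le o(1)+C\int_0^{t\wedge\tau}G(t-u)^2\big(\cE(u)+h\E|\pi_u|^2\big)du.
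\end{equation}
By~\eqref{mom_zeta}, $h\E|\pi_u|^2\le C$. A first use of~\eqref{Gronwall} gives $\cE\le C$, and thus $\sup_{u\le\tau}\E|X_u|^2\le C$.

\emph{Step 3: a sharper bound on $\pi$.} Let $u\in I_{k+1}$ and $\bar\chi=1-\chi_\uu$. We have
$$h\pi_u=(1-\chi_\uu\E_k\chi_\uu)\zeta_k-\chi_\uu\E_k[\bar\chi\zeta_k],\qquad0\le1-\chi_\uu\E_k\chi_\uu\le\bar\chi+\E_k\bar\chi,$$
and therefore $h^2\E|\pi_u|^2\le C\E[\bar\chi(h+|\zeta_k|^2)]$. Consider the $\cF_{t_k}$-measurable variable $D'=\int_0^{t_k}G(u-s)(dZ_s-v(s)ds)$. We estimate $D_u-D'$ from~\eqref{dynQ}, using the Cauchy--Schwarz inequality and $\E\int_{t_k}^u|\vartheta_s|^2ds\le C$ for the middle term, and \eqref{L2} for the two others. This gives $\E|D_u-D'|^2\le C\int_0^{2h}G^2=o(1)$, and $\E|D_\uu-D'|^2=o(1)$ by~\eqref{fine}. Since $\bar\chi\le\ind_{|D'|>\delta}+\ind_{|D_\uu-D'|>\delta}$, conditioning on $\cF_{t_k}$ for the first indicator and using \eqref{mom_zeta} for both, we get
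$$h\E|\pi_u|^2\le C\,\Q(|D'|>\delta)+C\,\Q(|D_\uu-D'|>\delta)^{1/2}\le C\cE(u)+o(1).$$
Inequality~\eqref{E_ineq} becomes $\cE\le o(1)+C\,G^2*\cE$, and \eqref{Gronwall} yields $\sup_{[0,S]}\cE\to0$ as $h\to0$.
\end{proof}

\subsection{The necessary condition on the kernel}

We use Titchmarsh's theorem~\cite{Tit} in the following form: if $f_1,f_2\in L^1(0,\tau)$, if $f_1*f_2=0$ a.e. on $(0,\tau)$ and if $0$ is in the support of $f_1$, then $f_2=0$ a.e. Steps 2 and 3 below are in the spirit of Courr\`ege's description~\cite{Cou} of the operators that satisfy the positive maximum principle.

\begin{proof}[Proof of Theorem~\ref{thm_main} (2)]
\emph{Step 1: the origin is in the support of $G$.} Otherwise, the minimum $t_*$ of the support lies in $(0,T)$, and $X_t=x_0$ for $t\le t_*$. For $t_*<t<\min(2t_*,T)$, the vector $X_t$ is then Gaussian with the invertible covariance $a(x_0)\int_0^tG^2$. It cannot take its values in the closed set $\scrC\ne\R^d$.

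\emph{Step 2: $G$ has a resolvent.} Let $\bar x$ be a boundary point of $\scrC$. There is an affine function $\ell$, nonnegative on $\scrC$, with $\ell(\bar x)=0$ and $\ell(x_0)=1$. Let $\eta>0$ be such that $\bar x+(1+\eta)(x_0-\bar x)\in\scrC$. We fix $\tau\in(0,T)$ and consider, with the uniform norm,
$$E=\{f\in\mathcal C([0,\tau]):f(0)=0\},\qquad E_0=\{G*w:w\in\mathcal C([0,\tau])\}\subset E.$$
By Step 1 and Titchmarsh's theorem, $w\mapsto G*w$ is injective, so $\Lambda(G*w)=\int_0^\tau w$ defines a linear form on $E_0$. The continuous linear forms on $E$ are the maps $f\mapsto\mu*f(\tau)$, where $\mu$ is a finite signed measure on $[0,\tau)$. If such a form vanishes on $E_0$, then $G*\mu=0$ a.e., hence $1*\mu=0$ and $\mu=0$. Thus $E_0$ is dense in $E$. The set
$$O=\Big\{f\in E:\ \int_0^\tau f=-1,\ f(\tau)<0,\ \text{and }0<1+\int_0^tf<1+\eta\text{ for }t\in[0,\tau)\Big\}$$
is nonempty and open in the hyperplane $\{\int_0^\tau f=-1\}$. By density and normalization, it meets $E_0$.

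Let $f=G*w\in O\cap E_0$. We extend $w$ continuously to $[0,T)$ and set $u=1*w$ and $y=1+G*u$. Then $y$ is $\mathcal C^1$, with $y(\tau)=0$ and $y'(\tau)=f(\tau)$. For $v(t)=u(t)(x_0-\bar x)$, the path $\gamma(t)=\bar x+y(t)(x_0-\bar x)$ stays in $\scrC$ on $[0,\tau]$. Let $\tilde X$ be the solution given by Proposition~\ref{prop_steer}. It starts from $\bar x$, and by~\eqref{g_steer}
$$0\le\E\ell(\tilde X_t)=y(\tau+t)+G*p(t),\qquad p(s)=\nabla\ell\cdot\E b(\tilde X_s)-u(\tau+s).$$
Taking Laplace transforms and multiplying by $z^2$, we obtain
\begin{equation}\label{Lap}
\liminf_{z\to+\infty}z\hat G(z)\,z\hat p(z)\ge-f(\tau)>0,\qquad\lim_{z\to+\infty}z\hat p(z)=p(0)=\nabla\ell\cdot b(\bar x)-\Lambda(f).
\end{equation}
Hence $|z\hat G(z)|$ is bounded away from $0$ for large $z$, and by continuity $\hat G$ eventually has a constant sign. We replace $(G,b)$ by $(-G,-b)$, once and for all, if this sign is negative. Then \eqref{sign} holds, and \eqref{Lap} shows that
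$$\Lambda(f)\le\nabla\ell\cdot b(\bar x)\quad\text{for all }f\in O\cap E_0.$$
Fix $f_0\in O\cap E_0$. If $f\in E_0$ has zero integral and a small enough norm, then $f_0\pm f\in O$, and so $|\Lambda(f)|\le\nabla\ell\cdot b(\bar x)-\Lambda(f_0)$. For any $f\in E_0$, the function $f+f_0\int_0^\tau f$ has zero integral. It follows that $\Lambda$ is continuous on $E_0$. There is thus a finite signed measure $R$ on $[0,\tau)$ such that $R*G*w(\tau)=1*w(\tau)$ for all $w$, which means that $R*G=1$ a.e. on $(0,\tau)$. By uniqueness, these measures are consistent as $\tau\uparrow T$, and they define a resolvent on $[0,T)$. By Lemma~\ref{lem_origin}, $\beta=R(\{0\})\ge0$. We set $\lambda=1/\beta$.

\emph{Step 3: $G$ is admissible.} Let $0<t<\tau<T$ and $x,y\in\scrC$. Let $\varphi\in\mathcal C^\infty_c((0,t))$ take its values in $[0,1]$, and let $\theta$ be smooth and nondecreasing on $\R$, equal to $0$ on $(-\infty,t]$ and to $1$ on a neighbourhood of $[\tau,\infty)$. The path
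$$\gamma(s)=x+\varphi(\tau-s)(y-x)+\theta(\tau-s)(x_0-x)$$
takes its values in $\scrC$, equals $x_0$ near $0$ and equals $x$ on $[\tau,T)$. The function $v=R*\gamma'$ is continuous and $\gamma=x_0+G*v$. Proposition~\ref{prop_steer} gives a solution in $\scrC$ for $g=x-G*v(\tau+\cdot)$, and Lemma~\ref{lem_boundary} gives $b(x)-v(\tau)\in\scrB_\lambda(x)$. This reads
\begin{equation}\label{key}
b(x)+(y-x)\int\varphi'dR+(x_0-x)\int\theta'dR\in\scrB_\lambda(x).
\end{equation}
We first take $x=\bar x$ and $y=x_0$. Since $\nabla\ell\cdot p\ge0$ for $p\in\scrB_\lambda(\bar x)$ by~\eqref{prop_B}, the distributional derivative $R'$ satisfies
$$\langle R',\varphi\rangle\le M:=\nabla\ell\cdot b(\bar x)+\int\theta'dR\quad\text{for all }\varphi\in\mathcal C^\infty_c((0,t)),\ 0\le\varphi\le1.$$
If $\varphi_1$ is such a function and equals $1$ on the support of $\varphi$, applying this to $\varphi_1-\varphi$ also gives $\langle R',\varphi\rangle\ge\langle R',\varphi_1\rangle-M$. Therefore $R'$ is a Radon measure on $(0,t)$, whose positive part has mass at most $M$. As $t<T$ is arbitrary, $R$ has on $(0,T)$ a right-continuous density $r$ of locally finite variation, and $V(t)=(dr)^+((0,t])$ is finite. The function $\rho=r-V$ is nonincreasing, so $G$ is admissible.

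\emph{Step 4: proof of~\eqref{cond}.} We return to arbitrary $x,y\in\scrC$ in~\eqref{key}. The infimum over $\varphi$ of $\int\varphi'dR=-\int\varphi\,dr$ is $-V(t-)$, and $\int\theta'dR\to r(t)$ as $\tau\downarrow t$. Since $\scrB_\lambda(x)$ is closed, it contains $b(x)-V(t-)(y-x)+r(t)(x_0-x)$. This is \eqref{cond} when $V$ is continuous at $t$, and the general case follows by right-continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_transfer}]
The equivalence of (ii) and (iii) is Theorem~\ref{thm_SDE}. Since $V=0$ and $\rho\ge0$, (ii) implies \eqref{cond} for every $x_0\in\scrC$ by~\eqref{prop_B}, and (i) follows from Theorem~\ref{thm_main}~(1). Lemmas~\ref{lem_origin} and~\ref{lem_boundary}, with $c=0$, show that (i) implies (ii). For the last statement, we have $\scrC=\R_+$, $x_0=1$ and $\scrB_\lambda(0)=\R_+$. Condition~\eqref{cond} reads $\rho(t)+V(t)(1-y)\ge0$ for all $y\ge0$, that is $V=0$ and $\rho\ge0$. We conclude by Theorem~\ref{thm_main}.
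\end{proof}

\section{Applications to singular kernels, to dimension one and to Wishart processes}\label{Sec_appli}

\subsection{Singular kernels and the faces of the domain}

For $x\in\scrC$, let
$$\scrL(x)=\{u\in\R^d:\ x\pm\varepsilon u\in\scrC\text{ for some }\varepsilon>0\}.$$
This is the linear space parallel to the smallest face of $\scrC$ that contains $x$. When $\lambda=\infty$, our conditions can be expressed with $\scrT$ and $\scrL$ only, with no smoothness of $\scrC$ or of $\sigma$.

\begin{prop}\label{prop_faces}
The sets $\scrB_\infty(x)$, $x\in\scrC$, are all nonempty if, and only if
\begin{equation}\label{faces}
\forall x\in\scrC,\quad\sigma(x)\R^m\subset\scrL(x).
\end{equation}
In this case, $\scrB_\infty(x)=\scrT(x)$ for all $x\in\scrC$.
\end{prop}

\begin{proof}
By~\eqref{def_B} and~\eqref{prop_B}, $\scrB_\infty(x)$ is equal to $\scrT(x)$ if $\Tr[a(x)\nabla^2f(x)]\le0$ for all $f\in\scrM(x)$, and it is empty otherwise. Under~\eqref{faces}, the map $s\mapsto f(x+su)$ has a local maximum at $0$ for each column $u$ of $\sigma(x)$, which gives this inequality. Conversely, suppose that all the sets are nonempty. They then contain $0$. By Theorem~\ref{thm_SDE}, there is for each $x\in\scrC$ a $\scrC$-valued square integrable martingale $\xi_t=x+\int_0^t\sigma(\xi_s)dW_s$. The mean of a random vector lies in the relative interior of the convex hull of its support, so $\xi_t-x\in\scrL(x)$ a.s. The range of $a(x)=\lim_{t\to0}\mathrm{Cov}(\xi_t)/t$ is therefore contained in $\scrL(x)$.
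\end{proof}

\begin{corollary}\label{cor_faces}
Let $G(0+)=+\infty$. If $G$ is completely positive, \eqref{SVE} has a solution in $\scrC$ for every $x_0\in\scrC$ if, and only if \eqref{faces} holds and $b(x)\in\scrT(x)$ for all $x\in\scrC$. Without complete positivity, \eqref{faces} is still necessary as soon as $a$ is invertible on the interior of $\scrC$ and there is a solution in $\scrC$, on some interval, from one interior point.
\end{corollary}

\begin{proof}
The case $\scrC=\R^d$ of the second claim is trivial. Otherwise we combine Proposition~\ref{prop_faces} with Theorems~\ref{thm_main} and~\ref{thm_transfer}, where $\lambda=\infty$ by Lemma~\ref{lem_origin}.
\end{proof}

Condition~\eqref{faces} forces $\sigma$ to vanish at the extreme points of $\scrC$. For the unit ball it means that $\sigma=0$ on the sphere, as expected in~\cite[Remark 2.9]{Poly}.

\subsection{The one-dimensional case}

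For $\scrC=\R_+$ and $m=1$, the set $\scrB_\lambda(0)$ is equal to $\R_+$ if $\sigma(0)=0$. Otherwise it is empty, as shown by $f(x)=-x+Mx^2$ with $M$ large. Letting $y\to\infty$ in~\eqref{cond}, we get the following from Theorem~\ref{thm_main}.

\begin{corollary}\label{cor_half}
Let $G\ge0$ be a nonzero kernel, $x_0>0$, and $\sigma(x)\ne0$ for $x>0$. Equation~\eqref{SVE} has a nonnegative solution on $[0,T)$ if, and only if $\sigma(0)=0$, $G$ is admissible with $V=0$, and $b(0)+x_0\rho(t)\ge0$ for all $t\in(0,T)$.
\end{corollary}

\begin{example}
For the fractional kernel $G_H$ with $H\in(0,1/2)$, $b(x)=\theta-kx$, $\sigma(x)=\sqrt x$ and $x_0>0$, a nonnegative solution exists on $[0,T)$ if, and only if
$$\theta+\frac{x_0\,T^{-H-1/2}}{\Gamma(1/2-H)}\ge0.$$
Sufficient conditions of this type appear in~\cite{AJEE}. For $H>1/2$, there is no nonnegative solution on any interval, whatever the parameters $\theta$ and $k$.
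\end{example}

\begin{example}
On a bounded domain, the kernel need not preserve nonnegativity, and it may even change sign. Let $\scrC=[0,1]$, $b(x)=k(\theta-x)$ and $\sigma(x)=\sqrt{x(1-x)}$, with $k>0$ and $\theta,x_0\in(0,1)$. For the last two kernels of Example~\ref{ex_kernels}, a solution in $[0,1]$ exists on $[0,T)$ if, and only if
$$V(T-)\le k\min\Big(\frac\theta{1-x_0},\frac{1-\theta}{x_0}\Big).$$
For $G(t)=\cos t$, the right-hand side is thus the maximal time of existence.
\end{example}

\begin{remark}
The comparison result~\cite[Theorem 3.3]{Alf} extends to all completely positive kernels. Let $b^1\le b^2$ and $\sigma$ be Lipschitz on $\R$, and let $X^1$, $X^2$ be the corresponding solutions, driven by the same Brownian motion, with $x_0^1\le x_0^2$. On the half-plane $\{x^1\le x^2\}$, the coefficients of $(X^1,X^2)$ satisfy~\eqref{faces} and the drift lies in the tangent cone. Theorem~\ref{thm_transfer} gives $X^1_t\le X^2_t$ a.s. for every $t$. Its last statement shows that, up to the sign, this fails for every other nonzero kernel.
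\end{remark}

\subsection{Volterra Wishart processes}

Let $n\ge2$, and let $\cS_n^+$ be the cone of positive semidefinite matrices in the space of symmetric $n\times n$ matrices, with its order $\succeq$. Let $\alpha\in\R$, let $k$ and $q$ be $n\times n$ matrices with $q$ invertible, and let $A=q^\top q$. For a matrix Brownian motion $W$, we consider the equation proposed in~\cite[Remark 3.7]{Alf}:
\begin{equation}\label{Wishart}
X_t=X_0+\int_0^tG(t-s)\Big[(\alpha A+kX_s+X_sk^\top)ds+\sqrt{X_s}\,dW_s\,q+q^\top dW_s^\top\sqrt{X_s}\Big].
\end{equation}
We recall that, for a symmetric matrix $\Theta$, the cone $\cS_n^+$ is invariant for the SDE with drift $\Theta+kx+xk^\top$ and the above diffusion term if, and only if $\Theta\succeq(n-1)A$, see Bru~\cite{Bru} and Cuchiero et al.~\cite{CFMT}. Necessity can be seen by taking $f=-\det$ in~\eqref{def_B} at the matrices of rank $n-1$.

\begin{corollary}\label{cor_Wishart}
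\begin{enumerate}
\item Let $G\ge0$ be a nonzero kernel and let $X_0$ be positive definite. Equation~\eqref{Wishart} has a solution in $\cS_n^+$ on $[0,T)$ if, and only if $G$ is admissible with $V=0$ and $\lambda=G(0)<\infty$, and
\begin{equation}\label{cond_W}
\forall t\in(0,T),\quad\big(\alpha-(n-1)G(0)\big)A+\rho(t)X_0\succeq0.
\end{equation}
\item Let $G(0+)=+\infty$ and $X_0\in\cS_n^+$. Unless $X_0=0$ and $\alpha=0$, \eqref{Wishart} has no solution in $\cS_n^+$ on any interval $[0,T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For a positive definite $x$, the map $w\mapsto\sqrt xwq+q^\top w^\top\sqrt x$ is onto the symmetric matrices, so both parts of Theorem~\ref{thm_main} apply. At $x=0$, \eqref{cond} and~\eqref{prop_B} give $\alpha A+\rho(t)X_0+V(t)(X_0-y)\succeq0$ for all $y\succeq0$, which forces $V=0$. The drift in~\eqref{cond} is then of Wishart type, with $\Theta=\alpha A+\rho(t)X_0$. By Theorem~\ref{thm_SDE} and the result recalled above, it belongs to $\scrB_\kappa(x)$ for all $x$ exactly when $\Theta\succeq(n-1)\kappa A$. This cannot hold for all $\kappa$, and for $\kappa=\lambda<\infty$ it is~\eqref{cond_W}.

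(2) Suppose that there is a solution. Reducing $T$, we may assume that $G>0$. By (1), $X_0$ is singular. We take linearly independent vectors $u,v$ with $X_0u=0$, and with $v^\top X_0v>0$ if $X_0\ne0$. Writing $x_{uv}=u^\top xv$, we set
$$F(x)=x_{uu}x_{vv}-x_{uv}^2,\qquad\Phi(x)=x_{uu}A_{vv}+x_{vv}A_{uu}-2x_{uv}A_{uv}.$$
The quadratic form $F$ is nonnegative on $\cS_n^+$, and $F(X_0)=0$. Let $U=1*G$, so that $U(t)=o(\int_0^tG^2)$ as $t\to0$. We write $X_t=X_0+J_t+M_t$, where $M_t$ is the stochastic integral and $\E|J_t|^2=O(U(t)^2)$. The It\^o isometry gives
$$\E F(M_t)=-\int_0^tG(t-s)^2\,\Phi(\E X_s)ds.$$
If $X_0\ne0$, then $\Phi(X_0)>0$ and $\E F(X_t)=\E F(M_t)+O(U(t))$ is negative for small $t$, a contradiction.

If $X_0=0$, then $\E X_t=(\alpha A+o(1))U(t)$, so $\alpha\ge0$. Suppose that $\alpha>0$ and let $\psi=G^2*U$. We have $\E|M_t|^2=O(\psi(t))$ and
$$\E F(X_t)=-(\alpha\Phi(A)+o(1))\psi(t)+O\big(U(t)^2+U(t)\sqrt{\psi(t)}\big),$$
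with $\Phi(A)=2F(A)>0$. Since $U(t)/t\to\infty$, there is a sequence $t\to0$ along which $U(t)\le2U(t/2)$. As $\psi(t)\ge U(t/2)\int_0^{t/2}G^2$, we have $U(t)^2=o(\psi(t))$ along this sequence, and $\E F(X_t)<0$ again.
\end{proof}

\appendix
\section{Technical proofs of Section~\ref{Sec_SVE}}\label{App}

\begin{proof}[Proof of Lemma~\ref{lem_moments}]
Let $\tau_n=\inf\{t:\int_0^t|X_s|^2ds\ge n\}$. The function $\cE_n(t)=\E[|X_t|^2\ind_{t<\tau_n}]$ is integrable on $[0,S]$. On $\{t<\tau_n\}$, we have $(G*dZ)_t=\int_0^tG(t-s)\ind_{s<\tau_n}dZ_s$. By~\eqref{L2} and the linear growth, $\cE_n\le C(1+\sup_{t\le S}\E|Y_t|^2)+C\,G^2*\cE_n$. We apply~\eqref{Gronwall} and let $n\to\infty$. The continuity of $X$ in $L^2(\Omega)$ follows from~\eqref{L2} and the continuity of translations in $L^2$. It passes to $b(X)$ and $\sigma(X)$ because the coefficients are continuous with linear growth.
\end{proof}

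\begin{proof}[Proof of Lemma~\ref{lem_limit}]
We follow the approach of Abi Jaber et al.~\cite{AJCLP}, which combines tightness in $L^2_{loc}$ with the integrated form of the equation. Let $S_n\uparrow T$, and let $(X^n,W^n)$ be such that $\varepsilon^n=X^n-g-G*dZ^n$ satisfies $\sup_{t<S_n}\E|\varepsilon^n_t|^2\le1/n$. After time $S_n$, we set $X^n$ equal to a fixed point of $\scrC$. Fix $S<T$ and consider the indices $n$ with $S_n>S$. By Lemma~\ref{lem_moments}, $\E|X^n_t|^2\le C$ for $t\le S$. By~\eqref{L2},
$$\lim_{h\to0}\limsup_{n\to\infty}\sup_{s,t\le S,\ |t-s|\le h}\E|X^n_t-X^n_s|^2=0.$$
Let $P_N$ be the orthogonal projection of $L^2(0,S)$ on the functions that are constant on each of $N$ equal subintervals. Since $\E\|X^n-P_NX^n\|^2_{L^2(0,S)}\to0$ as $N\to\infty$ for each $n$, the last display shows that this convergence is uniform in $n$. As $P_N$ has finite rank, $(X^n)$ is tight in $L^2(0,S)$.

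By Skorokhod's theorem, we may assume that a subsequence of $(X^n,W^n)$ converges a.s. to $(X,W)$ in $L^2_{loc}([0,T))\times\mathcal C([0,T))$. The independence of the future increments of $W^n$ from the past passes to the limit. Thus $W$ is a Brownian motion in the augmented filtration generated by $W$ and $1*X$, and $X$ has a progressively measurable $\scrC$-valued version. The processes $b(X^n)$ and $\sigma(X^n)$ converge a.s. in $L^2_{loc}$ to $b(X)$ and $\sigma(X)$. Hence $Z^n\to Z$ in $L^2_{loc}$ in probability, by the convergence theorem for stochastic integrals~\cite[Lemma 2.1]{DGT}.

The stochastic Fubini theorem gives $1*(X^n-g-\varepsilon^n)=G*Z^n$, and in the limit $1*(X-g)=G*Z$. By Fatou's lemma, $\E|X_t|^2\le C$ for a.e. $t\le S$. The variable $\tilde X_t=g(t)+(G*dZ)_t$ is therefore defined for all $t<T$ and is continuous in $L^2(\Omega)$. By the stochastic Fubini theorem again, $\tilde X=X$ holds $dt\otimes d\P$-a.e. It follows that $\tilde X_t\in\scrC$ a.s. for every $t$, and a progressively measurable $\scrC$-valued modification of $\tilde X$ is a solution.
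\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} E.~Abi Jaber, A.~Alfonsi and G.~Szulda. Weak solutions of Stochastic Volterra Equations in convex domains with general kernels. arXiv:2506.04911, 2025.

\bibitem{AJBI} E.~Abi Jaber, B.~Bouchard and C.~Illand. Stochastic invariance of closed sets with non-Lipschitz coefficients. \emph{Stochastic Process. Appl.}, 129:1726--1748, 2019.

\bibitem{AJCLP} E.~Abi Jaber, C.~Cuchiero, M.~Larsson and S.~Pulido. A weak solution theory for stochastic Volterra equations of convolution type. \emph{Ann. Appl. Probab.}, 31:2924--2952, 2021.

\bibitem{Poly} E.~Abi Jaber, C.~Cuchiero, L.~Pelizzari, S.~Pulido and S.~Svaluto-Ferro. Polynomial Volterra processes. arXiv:2403.14251, 2024.

\bibitem{AJEE} E.~Abi Jaber and O.~El Euch. Markovian structure of the Volterra Heston model. \emph{Statist. Probab. Lett.}, 149:63--72, 2019.

\bibitem{AJLP} E.~Abi Jaber, M.~Larsson and S.~Pulido. Affine Volterra processes. \emph{Ann. Appl. Probab.}, 29:3155--3200, 2019.

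\bibitem{Alf} A.~Alfonsi. Nonnegativity preserving convolution kernels. Application to Stochastic Volterra Equations in closed convex domains and their approximation. arXiv:2302.07758, 2023.

\bibitem{Bru} M.-F.~Bru. Wishart processes. \emph{J. Theoret. Probab.}, 4:725--751, 1991.

\bibitem{CF} O.~Ca\~nadas and M.~Friesen. Comparison principles for stochastic Volterra equations. arXiv:2403.15801, 2024.

\bibitem{CN} Ph.~Cl\'ement and J.~A.~Nohel. Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels. \emph{SIAM J. Math. Anal.}, 12:514--535, 1981.

\bibitem{Cou} Ph.~Courr\`ege. Sur la forme int\'egro-diff\'erentielle des op\'erateurs de $C_k^\infty$ dans $C$ satisfaisant au principe du maximum. \emph{S\'eminaire Brelot--Choquet--Deny}, 10, 1965--1966.

\bibitem{CFMT} C.~Cuchiero, D.~Filipovi\'c, E.~Mayerhofer and J.~Teichmann. Affine processes on positive semidefinite matrices. \emph{Ann. Appl. Probab.}, 21:397--463, 2011.

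\bibitem{DGT} A.~Debussche, N.~Glatt-Holtz and R.~Temam. Local martingale and pathwise solutions for an abstract fluids model. \emph{Phys. D}, 240:1123--1144, 2011.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov processes: characterization and convergence}. Wiley, 1986.

\bibitem{GLS} G.~Gripenberg, S.-O.~Londen and O.~Staffans. \emph{Volterra integral and functional equations}. Cambridge University Press, 1990.

\bibitem{GO} B.~G\"unther and L.~Overbeck. Affine Volterra covariance processes and application to commodity markets. arXiv:2609.24548, 2026.

\bibitem{GJJ} J.~Guyon, T.~Jeannin and B.~Jourdain. Positivity and boundedness of solutions to the Guyon--Lekeufack volatility model with general kernels. arXiv:2611.19604, 2026.

\bibitem{Kal} A.~Kalinin. Support characterization for regular path-dependent stochastic Volterra integral equations. arXiv:1908.10786, 2019.

\bibitem{MS} A.~Millet and M.~Sanz-Sol\'e. A simple proof of the support theorem for diffusion processes. In \emph{S\'eminaire de Probabilit\'es XXVIII}, pages 36--48. Springer, 1994.

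\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek. \emph{Bernstein functions: theory and applications}. De Gruyter, second edition, 2012.

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional diffusion processes}. Springer, 1979.

\bibitem{Tit} E.~C.~Titchmarsh. The zeros of certain integral functions. \emph{Proc. London Math. Soc. (2)}, 25:283--302, 1926.

\end{thebibliography}

\end{document}
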